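# Exact Exponents of Parameter Modulation–Estimation with Feedback, and the Anytime Capacity of the Binary Symmetric Channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** A parameter in the unit interval is conveyed over a memoryless channel with noiseless feedback. The figure of merit is the exponential decay rate of the worst-case mean power-α error (MPαE). We determine this exponent for every α > 0 on two channels. For the band-limited additive white Gaussian noise (AWGN) channel, with an energy constraint on every transmitted sequence, it equals Gallager's function $E_0(\alpha)$ at every signal-to-noise ratio (SNR). For the binary symmetric channel (BSC), it is the smaller of $E_0(\alpha)$ and Berlekamp's zero-rate exponent. For an arbitrary discrete memoryless channel (DMC), it equals $E_0(\alpha)$ on an explicit interval of moments. The scheme for discrete channels needs no time horizon and accepts the digits of the parameter causally. It therefore gives the optimal feedback anytime reliability of the BSC at every rate, the anytime capacity of every DMC at small reliabilities, and the exact threshold for moment stabilization of a scalar linear system over a BSC.

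## I. Introduction

In waveform communication [1, Ch. 8], a number $u\in[0,1)$ is carried over a noisy channel and reproduced as $\hat u$. Errors of very different sizes compete: frequent small ones, caused by finite resolution, and rare anomalous ones. The moment $\mathbb E|\hat u-u|^\alpha$ weighs all of them. For a good system it decays exponentially in the number $N$ of channel uses, and the problem is to find the best exponent.

Channel coding supplies a benchmark. On the exponential scale, an error exceeding $e^{-NR}$ cannot be rarer than a decoding error at rate $R$. If $E(R)$ is the reliability function, the exponent is therefore at most

$$\min_{R\ge0}\,[E(R)+\alpha R]\le E_0(\alpha).\tag{1}$$

Merhav [2] proved this for DMCs, and Weinberger and Merhav [3] adapted it to the band-limited AWGN channel. They pointed out that attaining (1) requires a single system that is good at all resolutions at once. Quantization followed by a block code attains only $\max_R\min\{E(R),\alpha R\}$. Without feedback, (1) is in fact not tight in general. This is shown by Burnashev's solution of the unlimited-bandwidth case for $\alpha\ge2$ [4], and by the spherical cap and spectrum replication bounds of [3]. Unequal error protection has been proposed as a way to narrow the gap [3], [5].

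Feedback makes adaptive unequal protection possible, and parameter transmission with feedback goes back to Horstein [6] and to Schalkwijk and Kailath [7]. Over the BSC it is the problem of locating a point by noisy yes-or-no questions. Geometric convergence is known there [8], [9], but to our knowledge the optimal moment exponent is not. Results on block codes with feedback [10]–[12] concern one resolution at a time, and so do not determine it.

The problem also has a causal form, in which the digits of $u$ arrive at a fixed rate. Sahai and Mitter [13] showed that the resulting *anytime capacity* decides whether an unstable linear system can be stabilized over the channel in the sense of moments. Sahai [14] derived the analogue of (1), the *uncertainty-focusing bound*, and attained it for erasure channels and for channels of positive feedback zero-error capacity. For other channels, his scheme reserves a fixed fraction of time for control messages and falls short of the bound. Further schemes for the BSC appear in [15], [16]. As far as we know, its anytime capacity has remained open.

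In this paper we show that, with feedback, the right side of (1) is the exact exponent of the AWGN channel for all α and all SNRs. For the BSC it is exact until it meets Berlekamp's zero-rate exponent, which is the answer from there on. In particular, it is exact for all $\alpha\le8$. For every DMC it is exact for small α. The results for discrete channels hold in the causal form as well.

The main difficulty is that on a channel such as the BSC no decision is ever certain. Every past decision must keep gaining reliability while new digits are sent at the optimal rate. We use the same channel symbols for both purposes, and steer the input distribution by a potential function that balances the two tasks.

Section II sets up the model. Section III outlines the derivations and states the results, and Section IV compares them with earlier bounds. The longer proofs are in the appendices.

## II. System Model and Background

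Logarithms are natural unless a base is shown. Throughout, $r\triangleq1/(1+\alpha)$. The letter $c$ denotes constants that depend neither on time nor on the transmitted value. For a DMC $W$ from $\mathcal X$ to $\mathcal Y$, we write $W_x=W(\cdot|x)$. For an input law $P$ and a channel $V$, the output law is $PV$, the mutual information is $I(P,V)$, and the conditional divergence is $D(V\|W|P)$. All channels are assumed to have positive capacity.

A system of length $N$ consists of modulation maps $x_t=f_t(u,y^{t-1})$ and an estimator $\hat u(y^N)$. The optimal MPαE and its exponent are

$$e_\alpha(N)\triangleq\inf\sup_{u\in[0,1)}\mathbb E_u|\hat u-u|^\alpha,\qquad \mathsf E(\alpha)\triangleq\limsup_{N\to\infty}-\frac1N\log e_\alpha(N).$$

For a DMC, Gallager's function is

$$E_0(\alpha)\triangleq\max_P\;-\log\sum_y\Big(\sum_xP(x)W(y|x)^r\Big)^{1+\alpha}.$$

It is continuous and strictly increasing [17, Sec. 5.6]. We also define

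$$E_{\rm B}\triangleq\max_{x,x'}\ \min_{1/3\le s\le2/3}-\log\sum_yW_x(y)^sW_{x'}(y)^{1-s}.\tag{2}$$

For the BSC with crossover probability $0<\delta<1/2$ and $\bar\delta=1-\delta$,

$$E_0(\alpha)=\alpha\log2-(1+\alpha)\log(\delta^r+\bar\delta^r),\qquad E_{\rm B}=-\log\big(\delta^{1/3}\bar\delta^{2/3}+\delta^{2/3}\bar\delta^{1/3}\big).$$

The latter is Berlekamp's zero-rate exponent [10].

The band-limited AWGN channel is taken in its discrete-time form $y_t=x_t+z_t$, with independent standard normal $z_t$. We require $\sum_tx_t^2\le N\Gamma$ for every $u$ and every noise realization. The exponent per unit bandwidth, as used in [3], is $2\mathsf E(\alpha)$. Gallager's function for this channel is [17, Sec. 7.4]

$$2E_0(\alpha,\Gamma)\triangleq(1+\alpha)(1-\beta_0)+\Gamma+\log(\beta_0-r\Gamma)+\alpha\log\beta_0,\tag{3}$$

where $\beta_0>r\Gamma$ maximizes the right side, that is,

$$\frac1{\beta_0-r\Gamma}+\frac\alpha{\beta_0}=1+\alpha.\tag{4}$$

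It follows that $\beta_0\ge1$ and

$$0\le\frac{\partial E_0}{\partial\Gamma}=\frac{\alpha r}{2\beta_0}\le\zeta\triangleq\frac{\alpha r}2<\frac12.\tag{5}$$

In a *streaming code* of rate $R$, the transmitter knows the first $\lfloor Rt/\log2\rfloor$ bits of an infinite sequence after $t$ channel uses. The receiver maintains an estimate of the sequence, and $\ell_t$ denotes the length of its correct prefix at time $t$. Feedback is available and, as in [13], so is common randomness. The code has *anytime reliability* $E$ if, for every bit sequence,

$$\mathbb P\big[\ell_t<\lfloor R(t-d)/\log2\rfloor\big]\le c\,e^{-Ed},\qquad 0\le d\le t.$$

The anytime capacity $C_{\rm any}(E)$ is the supremum of the rates of such codes.

Our schemes transmit bits. The following lemma converts them into deterministic modulation systems, using the rescaling device of [3, App. A].

**Lemma 1.** *If a scheme of length $N$, possibly with common randomness, satisfies $\mathbb E\,2^{-\alpha\ell_N}\le\varepsilon$ for every bit sequence, then $e_\alpha(N)\le2\cdot3^\alpha\varepsilon$.*

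*Proof.* Send the binary digits of $u$, so that $|\hat u-u|\le2^{-\ell_N}$. Fix the common randomness so that the risk, averaged over $u$, is at most ε. There is then a compact set $\mathcal U$ of measure at least $1/3$ on which the risk is at most $2\varepsilon$. The map $\psi(u)=|\mathcal U\cap[0,u]|/|\mathcal U|$ is 3-Lipschitz and maps $\mathcal U$ onto $[0,1]$. To convey $v$, send the least $u\in\mathcal U$ with $\psi(u)=v$, and output $\psi(\hat u)$. ∎

## III. Exponential Bounds on the MPαE

We begin with the converse, whose ingredients are known. Its first part is a feedback version of Arikan's inequality [18], [19], and its second part is Berlekamp's bound for three messages [10]. Short proofs are given in Appendix A.

**Proposition 2** (Converse bound). *Let $U$ be uniform on $[0,1)$. On a DMC or on the AWGN channel, every system, even one with common randomness, satisfies*

$$\mathbb E|\hat u-U|^\alpha\ge e^{-NE_0(\alpha)-o(N)}.$$

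*On the BSC it also satisfies $\mathbb E|\hat u-U|^\alpha\ge e^{-NE_{\rm B}-o(N)}$.*

Both of our schemes move data by the iterative method of Ahlswede [20] and of Ooi and Wornell [21]. Fix an integer $b$. The transmitter keeps a queue, which initially holds the source bits that follow some position $J$. In a *data step* it removes $b_1\le b$ bits from the head of the queue and sends a word determined by them. After seeing the output, it computes a short *tag* and returns $b_2\le b_1$ bits to the head of the queue. The tag determines $b_1$ and $b_2$. The tag, the output and the returned bits together determine the removed bits. The *gain* of the step is $j=b_1-b_2$, and the position $J$ increases by $j$.

Two properties follow, by forward and by backward induction over the steps, respectively:

- **(Q1)** The first $b$ bits of the queue depend on the source only through its first $J+b$ bits. The rest of the queue is the rest of the source.
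- **(Q2)** The outputs, the tags and the first $b$ bits of the final queue determine all source bits between the initial and final positions.

We call the tags and these $b$ bits the *label* of a run of steps. Labels have a very small rate, and the problem is to deliver them reliably enough.

On the AWGN channel they can be paid for with energy. A linear recursion of Schalkwijk–Kailath type, with suitable gains, delivers a label using a random energy $\mathcal C$ whose tail is roughly $e^{-\mathcal C/2}$. By (5), losing this much energy costs the later data only a factor $e^{\zeta\mathcal C}$, with $\zeta<1/2$. The loss is thus negligible on average. The details are in Appendix B.

**Theorem 3** (Gaussian channel). *For every $\alpha>0$ and $\Gamma>0$, $\ \mathsf E(\alpha)=E_0(\alpha,\Gamma)$.*

On a DMC there is no such resource. Instead, the receiver keeps a stack of tentative labels. When one of them is false, the transmitter sends a fixed alert letter $a$ in place of data, an idea used by Kudryashov [22] and in [23]. Enough evidence of an alert makes the receiver backtrack.

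Two quantities must now decay. One is the error due to bits not yet sent. The other is a Bhattacharyya-type bound on the error due to false labels. They call for different input distributions. We combine them in a smooth maximum, which locally behaves like a weighted geometric mean, with weights $1-2s$ and $2s$. It then suffices to have a good input distribution for each $s$ separately. This leads to

$$k_a(s,P)\triangleq\min_V\big\{(1-s)D(V\|W|P)+sD(PV\|W_a)+\alpha(1-2s)I(P,V)\big\},\tag{6}$$

$$K_\alpha\triangleq\max_a\ \min_{0\le s\le1/2}\ \max_P\ k_a(s,P).$$

Competing labels are separated by binary tests, and these bring in $E_{\rm B}$. Homogeneous potentials of the likelihoods were used for block codes by Zigangirov [11]. The following theorem is proved in Appendix C.

**Theorem 4** (Backtracking bound). *Suppose that all transition probabilities of a DMC are positive, and let $0<E<\min\{K_\alpha,E_{\rm B}\}$. There is a streaming code of rate $E/\alpha$ such that, for every bit sequence and every $t$,*

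$$\mathbb E\,2^{-\alpha\ell_t}\le c\,e^{-Et}.\tag{7}$$

In Appendix D we show that $K_\alpha\ge E_0(\alpha)$ for all α on the BSC, and for small α on any DMC with positive transition probabilities. Let

$$H^2\triangleq\max_{x,x'}\sum_y\Big(\sqrt{W_x(y)}-\sqrt{W_{x'}(y)}\Big)^2.$$

**Theorem 5** (Discrete channels).

*(a) For the BSC and every $\alpha>0$,*

$$\mathsf E(\alpha)=\min\{E_0(\alpha),E_{\rm B}\}.$$

*The minimum equals $E_0(\alpha)$ whenever $\alpha\le8$.*

*(b) For every DMC, $\mathsf E(\alpha)=E_0(\alpha)$ whenever $E_0(\alpha)<H^2/16$.*

*In both cases, for every $0<E<\mathsf E(\alpha)$, some streaming code of rate $E/\alpha$ satisfies (7).*

**Theorem 6** (Anytime capacity). *Let $\alpha_E$ solve $E_0(\alpha_E)=E$. For the BSC,*

$$C_{\rm any}(E)=\begin{cases}E/\alpha_E,&0<E<E_{\rm B},\\0,&E>E_{\rm B}.\end{cases}$$

*For every DMC, $C_{\rm any}(E)=E/\alpha_E$ when $0<E<H^2/16$.*

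*Proof.* The solution $\alpha_E$ exists because $E_0(\infty)>E_{\rm B}$ for the BSC, and $E_0(1)\ge H^2/4$ in general. Consider a code of rate $R>0$ and reliability $E$, and set $\alpha=E/R$. Summing over delays gives $\mathbb E\,2^{-\alpha\ell_t}\le c(t+1)e^{-Et}$. Apply the code to the digits of $U$. Proposition 2 gives $E\le E_0(E/R)$, that is, $R\le E/\alpha_E$. On the BSC it also gives $E\le E_{\rm B}$.

Conversely, take α slightly larger than $\alpha_E$. Theorem 5 provides (7) at rate $E/\alpha$, and Markov's inequality turns (7) into anytime reliability $E$. ∎

Now consider the system $\xi_{t+1}=\lambda\xi_t+v_t+w_t$, with $\lambda>1$, $\xi_0=0$ and arbitrary disturbances $|w_t|\le1$. An observer sees the state and the past channel outputs, and uses the channel once per time step. A controller chooses $v_t$ from the channel outputs. The two may share randomness. The system is *α-stabilizable* if $\mathbb E|\xi_t|^\alpha$ can be kept bounded, uniformly in $t$ and in the disturbance sequence.

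By [13, Secs. III–IV], it is necessary for this that $C_{\rm any}(\alpha\log\lambda)\ge\log\lambda$. It is sufficient that $C_{\rm any}(E)>\log\lambda$ for some $E>\alpha\log\lambda$. Theorem 6, whose converse part also holds at $E=E_{\rm B}$, gives the following.

**Corollary 7.** *Over the BSC, the system is α-stabilizable if $\alpha\log\lambda<\min\{E_0(\alpha),E_{\rm B}\}$, and is not if the reverse strict inequality holds. In particular, the threshold for mean-square stabilization is*

$$\lambda^2=\frac4{(\delta^{1/3}+\bar\delta^{1/3})^3}.$$

These results have limits. They do not determine the exponent without feedback, nor that of a general DMC at large α. Theorem 6 leaves out the single value $E=E_{\rm B}$. The constants in the schemes are very large, and we have not tried to make them practical.

## IV. Results and Comparison among the Bounds

By Theorem 3, the expression $2E_0(\alpha,\Gamma)$ in the channel coding converse of [3] is the exact exponent per unit bandwidth with feedback. Its expansions are [3, Sec. IV]

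$$2\mathsf E(\alpha)=\begin{cases}\dfrac{\alpha}{1+\alpha}\Gamma+O(\Gamma^2),&\Gamma\to0,\\[2mm] \alpha\log\Gamma+\alpha-(1+\alpha)\log(1+\alpha)+o(1),&\Gamma\to\infty.\end{cases}$$

For the mean square error, the low-SNR slope is $2/3$, against $1/3$ without feedback [4]. Feedback is thus worth a factor of two in power. At high SNR, the spectrum replication bound of [3] limits systems without feedback to $2\log\Gamma+2\log(e/8)+o(1)$. There, feedback is worth at least a factor $8/\sqrt{27}$, or about 1.87 dB.

For the BSC with $\delta=0.1$ and $\alpha=2$, the exponents, in nats per channel use, are as follows.

| Scheme | Expression | Value |
|---|---|---|
| Time-shared control messages [14] | $(E_0(2)^{-1}+E_0(1)^{-1})^{-1}$ | 0.130 |
| Quantization and random coding [2] | $\frac23E_0(1)$ | 0.149 |
| Quantization and a block code at the sphere-packing limit | $\sup_\rho 2E_0(\rho)/(2+\rho)$ | 0.159 |
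| Optimum (Theorem 5) | $E_0(2)$ | 0.314 |

On this channel $E_{\rm B}\approx0.445$, and the mean-square stabilization threshold is $\lambda\approx1.170$.

Finally, let $R$ be a positive rate below the capacity of the BSC, and let $\rho>0$ solve $E_0(\rho)=\rho R$. By Theorem 6, the supremum of the anytime reliabilities at rate $R$ is $\min\{\rho R,E_{\rm B}\}$. The first entry is the uncertainty-focusing bound. That bound is therefore tight above a critical rate, and strictly loose below it.

## Appendix A. Proof of the Converse Bound

*The first bound.* We first find a law $Q$ on single outputs such that, for every $u$,

$$\int p(y^N|u)^r\,Q^{N}(y^N)^{1-r}\,dy^N\ge e^{-NrE_0(\alpha)}.\tag{A.1}$$

For a DMC, let $P$ attain $E_0(\alpha)$ and take $Q\propto(\sum_xP(x)W_x^r)^{1+\alpha}$. The optimality conditions [17, Thm. 5.6.5] state that $\sum_yW_x^rQ^{1-r}\ge e^{-rE_0(\alpha)}$ for all $x$. Summing over $y_N,\dots,y_1$ in turn gives (A.1).

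For the AWGN channel, take $Q=\mathcal N(0,\sigma^2)$ with $\sigma^2=(1+\alpha)\beta_0-\alpha$. Then $W_x^rQ^{1-r}$ is a probability density multiplied by

$$\sigma^r\beta_0^{-1/2}\exp\{-r(1-r)x^2/(2\beta_0)\}.$$

By (3) and (4), this factor equals $e^{-rE_0(\alpha,\Gamma)}$ at $x^2=\Gamma$. The energy constraint now gives (A.1).

Integrate (A.1) over $u$. Since $r\alpha=1-r$, Hölder's inequality yields, for any $\Delta>0$,

$$e^{-NrE_0(\alpha)}\le\big[\mathbb E(|\hat u-U|+\Delta)^\alpha\big]^r\Big[\iint\frac{Q^N(y^N)\,du\,dy^N}{|\hat u(y^N)-u|+\Delta}\Big]^{1-r}.$$

The last integral is at most $2\log(1+1/\Delta)$. Taking $\Delta=e^{-N^2}$ proves the bound, for each value of the common randomness.

*The second bound.* Reveal $U$ modulo $1/3$ to the receiver. The risk is then at least $6^{-\alpha}$ times the least error probability $P_e$ for three equally likely messages. Write the BSC as

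$$W(y|x)=\frac{e^{\beta xy}}{2\cosh\beta},\qquad x,y=\pm1.\tag{A.2}$$

Let $f_1\ge f_2\ge f_3$ be the ordered likelihoods of $y^t$, and let $G_t=(f_1f_2f_3)^{1/3}$. At least two of the three inputs coincide, so $\sum_{y_{t+1}}G_{t+1}\ge e^{-E_{\rm B}}G_t$.

Set $v=2\beta\tanh(\beta/3)$, and let $\tau\le N$ be the first time at which $\log(f_1/f_2)\ge v(N-\tau)$. The overshoot is bounded. Summing over the stopped sequences gives $\sum G_\tau e^{\tau E_{\rm B}}\ge1$.

Fix a stopped sequence, and let $n=N-\tau$. Under the two leading messages, the remaining outputs can be simulated from $n$ outputs of the constant inputs $+1$ and $-1$, respectively. Indeed, one flips signs where needed, and draws a fresh output when the two inputs agree. The sequence therefore contributes to $3P_e$ at least

$$\sum_{y^n}\min\{f_1W_+^n,f_2W_-^n\}\ge f_1^{1/3}f_2^{2/3}e^{-nE_{\rm B}}\,\tilde{\mathbb E}e^{-|S|}.$$

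Here $S=\log(f_1/f_2)+2\beta\sum_ty_t$, and under $\tilde{\mathbb E}$ the $y_t$ are independent with mean $-\tanh(\beta/3)$. Thus $\tilde{\mathbb E}|S|=O(\sqrt N)$. Since $f_1^{1/3}f_2^{2/3}\ge G_\tau$, Jensen's inequality gives $P_e\ge e^{-NE_{\rm B}-O(\sqrt N)}$. ∎

## Appendix B. Analysis of the Scheme for the Gaussian Channel

We prove the direct part of Theorem 3. Fix a small $\eta>0$ and a large integer $K$, and split the block into $K$ frames of length $n=N/K$. Integer constraints are immaterial here. Each of the first $K-1$ frames has $(1-\eta)n$ uses for data steps of length $L$, followed by $\eta n$ uses for their label. The last frame is idle. Each frame starts a new queue at the position reached by the previous one.

*Data steps.* Let $b_1=b=\lceil LE_0(\alpha,\Gamma)/(\alpha\log2)\rceil$. Each step uses a fresh codebook of $2^b$ independent, uniformly distributed unit vectors. At power $P\in[0,\Gamma]$, the selected vector is multiplied by $\sqrt{LP}$ and sent. Let $G$ be its rank when the codebook is ordered by correlation with the output. This ordering does not require knowledge of $P$. The tag is $b_2=\lceil\log_2G\rceil$, and the returned bits encode $G-1$.

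We claim that for large $L$, uniformly in $P$,

$$\mathbb E\,2^{-\alpha j}\le e^{-L[E_0(\alpha,P)-\eta]}.\tag{B.1}$$

This is trivial for $P=0$. For $P>0$, let π be the conditional probability, given the input $X$ and the output, that another codeword outranks $X$. Then $G-1$ is conditionally binomial with mean at most $2^b\pi$, so

$$\mathbb E\,2^{-\alpha j}\le2^{\alpha-\alpha b}\,\mathbb EG^\alpha\le c\,(2^{-\alpha b}+\mathbb E\pi^\alpha),$$

where $c$ depends only on α. Let φ be the noise density. Markov's inequality, applied to the $r$-th power of the likelihood, gives

$$\mathbb E\pi^\alpha\le e^{-LP/2}\int\varphi(y)\big(\mathbb Ee^{r\langle X,y\rangle}\big)^{1/r}dy.$$

The spherical average of $e^{r\langle x,y\rangle}$ increases with the radius. Let $\beta_0$ solve (4) at power $P$. Comparison with a Gaussian vector of variance $P/\beta_0$ per coordinate gives

$$\mathbb Ee^{r\langle X,y\rangle}\le\frac{\exp\{r^2P\|y\|^2/(2\beta_0)\}}{\mathbb P[\chi_L^2\ge\beta_0L]}.$$

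The denominator is $\exp\{-\frac L2(\beta_0-1-\log\beta_0)-O(\log L)\}$, uniformly in $P$. Integration over $y$ and (3) yield $\mathbb E\pi^\alpha\le e^{-LE_0(\alpha,P)+O(\log L)}$, which proves (B.1).

*Labels.* There are at most $M=2^b(b+1)^{n/L}$ labels. Represent the label by a multiple $x_1\in[0,1)$ of $1/M$. Send $x_1,\dots,x_{\eta n}$, where

$$x_{t+1}=(1+\xi^2)(x_t-\xi y_t)=(1+\xi^2)\big[(1-\xi)x_t-\xi z_t\big]$$

and $0<\xi<1$. This is a stable linear filter of the noise, with gain at most $g=(1+\xi^2)/(1-\xi+\xi^2)$. Hence

$$\sum_{t=1}^{\eta n+1}x_t^2\le\mathcal C\triangleq c_\xi+(1+\xi)g^2\sum_{t=1}^{\eta n}z_t^2.$$

Choose ξ, depending only on α, so that $2\zeta(1+\xi)g^2<1$. Then

$$\mathbb Ee^{\zeta\mathcal C}\le e^{c(\eta n+1)},\tag{B.2}$$

where $c$ depends only on α.

From the outputs, the receiver computes $x_1-(1+\xi^2)^{-\eta n}x_{\eta n+1}$. Take $L$ so large that $M\le(1+\xi^2)^{\eta n/2}$ for all large $n$. For large $n$, the label is then decoded correctly whenever $\mathcal C\le N\Gamma$.

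*Energy.* Let $\mathcal C_k$ be the value of $\mathcal C$ in frame $k$. The transmitter learns it through feedback. Frame $k$ uses data power $P_k$, where

$$P_1=\Gamma,\qquad P_{k+1}=P_k-\frac{\mathcal C_k}{(K-k)n}.$$

The transmitter falls silent once $P_k<0$, or once its next symbol would violate the energy constraint. If $P_{k+1}\ge0$, then by induction the first $k$ frames use energy at most $N\Gamma-(K-k)nP_{k+1}$. They are therefore completed and, by (Q2), decoded correctly.

The powers are nonincreasing, and $n\sum_{k<K}(\Gamma-P_{k+1})=\sum_{k<K}\mathcal C_k$. By (5),

$$n\sum_{k<K:\,P_{k+1}\ge0}E_0(\alpha,P_k)\ \ge\ n\sum_{k<K}E_0(\alpha,[P_{k+1}]_+)\ \ge\ (K-1)nE_0(\alpha,\Gamma)-\zeta\sum_{k<K}\mathcal C_k.$$

Condition on the noise in all the label segments, which fixes the powers, and apply (B.1) to each step. Then average using (B.2). The exponent of $\mathbb E\,2^{-\alpha\ell_N}$ is at least

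$$(1-\eta)(1-1/K)E_0(\alpha,\Gamma)-(1+c)\eta.$$

Let $\eta\to0$ and $K\to\infty$, and apply Lemma 1. ∎

## Appendix C. Proof of the Backtracking Bound

### A. Constants

Let $\omega=\min_{x,y}W(y|x)$, and write $\min\{K_\alpha,E_{\rm B}\}=E+3\gamma$. Fix a letter $a$ attaining $K_\alpha$, and a pair $x,x'$ attaining (2).

For a nonzero nonnegative vector $m$, put $\|m\|_\epsilon=(\sum_im_i^\epsilon)^{1/\epsilon}$. Call $\theta_i=m_i^\epsilon/\|m\|_\epsilon^\epsilon$ the *weight* of entry $i$. If the multipliers $z_i$ lie in $[e^{-\Delta},1]$, Hoeffding's lemma gives

$$\|(m_iz_i)_i\|_\epsilon\le e^{\epsilon\Delta^2/8}\,\|m\|_\epsilon\prod_iz_i^{\theta_i}.\tag{C.1}$$

The parameters are chosen in the following order:

1. $\epsilon>0$ with $\epsilon\log^2(1/\omega)\le8\gamma$.
2. A large step length $L$, and $b=\lceil L\log_2|\mathcal X|\rceil$.
3. $\epsilon'>0$ with $\epsilon'\log^2(\omega^{-L}2^{\alpha b})\le8\log2$.
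4. A large number $T$ of steps per frame.

Set

$$M=2^b(L+1)^{|\mathcal X||\mathcal Y|T},\qquad B=e^{\gamma TL/3},\qquad C_0=(2M^2)^{1/\epsilon},\qquad C_1=2^{1/\epsilon'}/\omega.$$

The ratio $\log(MC_0C_1)/(TL)$ tends to zero when first $T\to\infty$ and then $L\to\infty$. We may therefore assume that

$$B\ge\omega^{-L},\qquad B\ge2\sqrt M\,C_0C_1,\qquad B^{\gamma/\log(1/\omega)}\ge C_0C_1.\tag{C.2}$$

Prepend $b$ zeros to the source, so that $A(t)=b+\lfloor Et/(\alpha\log2)\rfloor$ bits are available at time $t$. This changes (7) only by a constant factor.

### B. The scheme

Time is divided into data steps of length $L$ and test steps of length 1. The *record* is the sequence of types of the output words of past steps. The state of the scheme is a function of the record, so both terminals know it. The state consists of a stack of *committed* labels $g_1,\dots,g_k$, at levels $1,\dots,k$, together with either a frame in progress or a level $k+1$ under test. Initially $k=0$, and a frame starts.

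*Frames.* A frame consists of $T$ data steps. It starts a new queue at the position $J(g_k)$ indicated by the last committed label, with $J(g_0)=0$. The transmitter is *synchronized* if all the committed labels are true. If it is not synchronized, it sends $a$ throughout the frame.

A synchronized transmitter chooses an input type $P$ for each step, by a rule given in part D. It maps $b_1=\lfloor\log_2|\mathcal T_P|\rfloor$ bits injectively into the type class $\mathcal T_P$. The tag τ is the joint type of the input and output words. The returned bits index the input among the words consistent with the output and the tag. Thus $b_2$ is the smaller of $b_1$ and the rounded-up binary logarithm of the size of the conditional type class.

The sequence $h$ of tags so far is the *path*, and it determines a position $J(h)$. The label of a completed frame is its path, together with the first $b$ bits of the queue added modulo 2 to $b$ fresh common random bits. There are at most $M$ labels.

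*Tests.* A completed frame opens a new level. This level has one hypothesis for each label $g$, namely that the transmitter was synchronized and produced $g$. In that case we call $g$ *true*. It has one further hypothesis, ⊥, that the transmitter was not synchronized. In a test step, every hypothesis of the level is assigned one of the letters $x,x'$, by a rule given in part D. The transmitter sends the letter of the hypothesis that holds.

*Probabilities.* The law of a joint type depends on the input word only through its type, and the last $b$ bits of a label are uniform. Hence the joint law of the record, the paths and the labels is the same for every source sequence.

Write $p(\cdot)$ for conditional probability given the current record, and discard hypotheses of probability zero. Put $p_i=p(g_i)$ and $p_0=1$. Thus $p_i$ is the probability that $g_1,\dots,g_i$ are all true, and ⊥ at level $i$ has probability $1-p_{i-1}$. During a frame, $p(h)$ is the probability of being synchronized with path $h$.

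For a label $g$ of level $i$, define

$$\mu(g)=p(g)2^{-\alpha J(g)},\qquad \nu(g)=B\,c_{i-1}\sqrt{p(g)(1-p_{i-1})}.$$

Here $c_0=0$, and $c_i$ is defined recursively in (C.4). The *terms* of level $i$ are the at most $2M^2$ numbers

$$\nu(g),\qquad B^2\sqrt{\mu(g)\mu(g')},\qquad B\sqrt{\mu(g)\nu(g')}\qquad(g'\ne g).\tag{C.3}$$

Let $\Theta_i$ be the value of $\|\cdot\|_\epsilon$ on the vector of terms. For a committed level, let $X_i$ be the largest term in (C.3) with $g=g_i$, and put $\kappa_i=X_i/\mu(g_i)$.

While $g_i$ stays committed, all the other hypotheses of level $i$ produce identical channel inputs. Their probabilities therefore remain fixed fractions of $1-p_i$. It follows that

$$X_i=c_i\sqrt{p_i(1-p_i)},\tag{C.4}$$

where $c_i$ is fixed at the time of commitment.

*Transitions.* After every step, the following rules are applied in order.

1. **Alarm.** If $\kappa_i\ge B$ for some committed level, take the least such $i$. Erase all later levels and any frame in progress, withdraw $g_i$, and put level $i$ under test.
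2. **Completion.** If there is no alarm and a frame has just ended, open its level and put it under test.
3. **Commitment.** If level $i$ is now under test and $\mu(g)\ge\Theta_i$ for one of its labels, commit that label and start a frame.

At commitment, $\kappa_i\le1$. By (C.4), $\kappa_i$ is proportional to $\sqrt{(1-p_i)/p_i}$. Under any hypothesis, each output type in a step of length $l$ has probability in $[\omega^l,1]$. Thus $\kappa_i$ grows in that step by a factor of at most $\omega^{-l}$. By the alarm rule and (C.2), $\kappa_i\le B^2$ at all times.

### C. The potential

During a frame in which $n$ channel uses have elapsed, define

$$\Psi(h)=\Big\|\Big(p(h)2^{-\alpha J(h)},\ c_k\sqrt{p(h)(1-p_k)}\Big)\Big\|_{\epsilon'},\qquad \Phi=e^{\gamma n}\sum_h\Psi(h).$$

During a test, define

$$\Phi=C_1\max\big\{\Theta_{k+1},\ \omega\max_g\mu(g)\big\},$$

where $g$ ranges over the labels of level $k+1$.

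**Lemma 8.** *At a committed level $i$, every term is at most $X_i$, and so is $\mu(g)$ for every $g\ne g_i$. Furthermore:*

- *$X_{i-1}\le(\sqrt M/B)X_i$ for $2\le i\le k$.*
- *During a test, $X_k\le(\sqrt M/B)\Phi$.*
- *During a frame, $X_k\le e^{-\gamma n}\Phi$.*

*Proof.* For $g\ne g_i$, the definition of $X_i$ and the bound $\kappa_i\le B^2$ give

$$\mu(g)\le\kappa_iX_i/B^4\le X_i/B^2,\qquad \nu(g)\le\kappa_iX_i/B^2\le X_i.$$

Also $\nu(g_i)\le X_i$. These inequalities bound all the terms not already included in $X_i$.

At any level $i\ge2$, we have $p_{i-1}=\sum_gp(g)\le M\max_gp(g)$. Therefore $X_{i-1}\le(\sqrt M/B)\max_g\nu(g)$, which proves the first two items. The third follows from $\sum_h\sqrt{p(h)}\ge\sqrt{p_k}$. ∎

**Lemma 9.** *No transition increases Φ.*

*Proof.* After an alarm at level $i$, the new potential is at most $C_0C_1X_i$. This follows from Lemma 8 and $\mu(g_i)\le X_i/B$. If a later level existed, the old potential was at least $(B/\sqrt M)X_i$. Otherwise, the interrupted frame began when $g_i$ was committed. Then $B\le\kappa_i\le\omega^{-n}$, so the old potential was at least

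$$e^{\gamma n}X_i\ge B^{\gamma/\log(1/\omega)}X_i.$$

In both cases (C.2) gives the claim.

At a completion, a label $g$ with path $h$ has $\mu(g)\le\Psi(h)$ and $\nu(g)\le B\Psi(h)$. The new potential is thus at most $C_0C_1B^2\sum_h\Psi(h)$. The old one was $B^3\sum_h\Psi(h)$.

At the commitment of $g$ at level $i$, we have $X_i\le\Theta_i\le\mu(g)$. The new potential is at most $2^{1/\epsilon'}\mu(g)=C_1\omega\mu(g)$, which does not exceed the old one. ∎

### D. The inputs

**Lemma 10.** *The inputs can be chosen causally so that a step of length $l$, starting at time $t$, changes Φ into Φ′ with*

$$\mathbb E[\Phi'\mid\text{record}]\le e^{-(E+\gamma)l}\Phi+c\,e^{-Et}.\tag{C.5}$$

*Proof.* The potential is homogeneous of degree one in the probabilities of the hypotheses. The denominator of Bayes' rule therefore cancels when the expectation is taken.

*Test steps.* Before the step, $\max_g\mu(g)<\Theta_{k+1}$. After it, $\omega\max_g\mu(g)\le\Theta_{k+1}$. So $\Phi=C_1\Theta_{k+1}$ at both times.

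Each term in (C.3) is a monomial in the probabilities of the hypotheses, including ⊥. Its exponents sum to one, and none exceeds $1/2$. Average these exponent vectors, using the weights of the terms. The result is a probability vector on the hypotheses with no entry above $1/2$. Some set of hypotheses has total mass $s\in[1/3,2/3]$: take a single entry of size at least $1/3$ if there is one, and otherwise add entries until the sum reaches $1/3$.

Assign $x$ to this set and $x'$ to its complement. By (C.1),

$$\mathbb E[\Phi'\mid\text{record}]\le e^\gamma\,\Phi\sum_yW_x(y)^sW_{x'}(y)^{1-s}\le e^{\gamma-E_{\rm B}}\Phi\le e^{-(E+\gamma)}\Phi.$$

*Data steps.* Fix a path $h$, and let $2s$ be the weight of the second entry of $\Psi(h)$. Suppose that this path uses the input type $P$. Let $\Pi(\tau)$ be the probability of the joint type $\tau=P\times V$. Let $\Pi_a(\tau)$ be the probability of its output type when $a$ is sent $L$ times.

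Apart from the Bayes denominator, the two entries of $\Psi(h)$ are multiplied by $\Pi(\tau)2^{-\alpha j(\tau)}$ and $\sqrt{\Pi(\tau)\Pi_a(\tau)}$. Both multipliers lie in $[\omega^L2^{-\alpha b},1]$. By (C.1), the expected sum of Ψ over the extensions of $h$ is at most

$$2\Psi(h)\sum_\tau\Pi(\tau)^{1-s}\,\Pi_a(\tau)^s\,2^{-\alpha(1-2s)j(\tau)}.$$

The standard estimates for types [24, Ch. 2] give

$$\Pi(\tau)\le e^{-LD(V\|W|P)},\qquad \Pi_a(\tau)\le e^{-LD(PV\|W_a)},\qquad 2^{-j(\tau)}\le4(L+1)^{|\mathcal X|}e^{-LI(P,V)}.$$

The expected sum is therefore at most $\Psi(h)\,e^{-Lk_a(s,P)+O(\log L)}$.

The function $k_a$ is uniformly continuous. Hence, for large $L$, every $s$ admits a type $P$ with

$$k_a(s,P)\ge K_\alpha-\gamma/2.\tag{C.6}$$

With this type, the expected sum is at most $e^{-(E+2\gamma)L}\Psi(h)$. After the factor $e^{\gamma n}$ is taken into account, this is the contraction required in (C.5).

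*Causality.* The preceding choice is made only if $J(h)+2b\le A(t)$. Otherwise the path is *blocked*. It then sends a constant word, which uses no bits and has zero gain. Thus $J(h)+b\le A(t)$ at all times, and by (Q1) the scheme uses only available bits.

Convexity of divergence gives $k_a(\frac12,P)\le\sum_xP(x)k_a(\frac12,1_x)$, where $1_x$ is the point mass at $x$. So some letter $a'$ has $k_a(\frac12,1_{a'})\ge K_\alpha$, and blocked paths send this letter. By continuity, there is an $s_0<1/2$ such that $1_{a'}$ satisfies (C.6) for all $s\ge s_0$.

A blocked path has $2^{-\alpha J(h)}\le c\,e^{-Et}$. If its value of $s$ is below $s_0$, then

$$\Psi(h)=(1-2s)^{-1/\epsilon'}p(h)2^{-\alpha J(h)}\le c\,p(h)\,e^{-Et}.$$

One step multiplies the expectation of this quantity by at most a constant. Since $\sum_hp(h)\le1$ and $e^{\gamma n}\le B^3$, all such paths together contribute at most $c\,e^{-Et}$. This proves (C.5). ∎

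### E. Conclusion

Put $Z_t=e^{Et}\Phi$ at step boundaries, after the transitions. Inside a step that began at time $t_0$, put $Z_t=e^{-\gamma(t-t_0)}Z_{t_0}$. Lemmas 9 and 10 give $\mathbb EZ_{t+1}\le e^{-\gamma}\mathbb EZ_t+c$, so $\mathbb EZ_t$ is bounded.

The receiver decodes from the committed labels by (Q2). If $g_1,\dots,g_i$ are true, then $\ell_t\ge J(g_i)$. Consequently,

$$\mathbb E[2^{-\alpha\ell_t}\mid\text{record}]\le p_k2^{-\alpha J(g_k)}+\sum_{i=1}^k\ \sum_{g\ne g_i}p(g)\,2^{-\alpha J(g_{i-1})},$$

where the inner sum runs over the labels of level $i$.

A frame gains at most $Tb$ bits. The first term is therefore at most $c\Phi$, during a frame as well as during a test. By Lemma 8, the $i$-th inner sum is at most $2^{\alpha Tb}MX_i$, and $X_i\le2^{-(k-i)}\Phi$. The whole right side is thus at most $c\Phi\le c\,e^{-Et}Z_t$, which proves (7). ∎

## Appendix D. Evaluation of the Backtracking Bound

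We prove Theorem 5. By Proposition 2, Theorem 4 and Lemma 1, the task is to bound $K_\alpha$ and $E_{\rm B}$ from below.

Put $m=1-s+\alpha(1-2s)$ and $r_1=(1-s)/m$. With expectations taken under $P\times V$, the expression minimized in (6) equals

$$m\big[I(P,V)-r_1\mathbb E\log W(Y|X)\big]+\mathbb E\log\frac{PV(Y)}{W_a(Y)^s}.$$

Apply Gibbs' inequality, first to the law of $X$ given $Y$ and then to the law of $Y$. This gives

$$k_a(s,P)\ge-\log\sum_yW_a(y)^s\Big(\sum_xP(x)W(y|x)^{r_1}\Big)^m.\tag{D.1}$$

*Proof of (a).* Use the form (A.2), take $a=-1$, and let $\theta\in[0,1]$ be the mean of $P$. Write $\phi(v)=\log\cosh(\beta v)$. Then

$$E_0(\alpha)=\phi(1)-\phi(r)/r,\qquad E_{\rm B}=\phi(1)-\phi(1/3).$$

The right side of (D.1) is $\phi(1)-\log G$, where

$$G=\frac12\sum_{y=\pm1}e^{-s\beta y}\big(\cosh r_1\beta+\theta y\sinh r_1\beta\big)^m.$$

To obtain $K_\alpha\ge E_0(\alpha)$, we must find, for each $s$, a θ with $\log G\le\phi(r)/r$. We use the fact that $\phi(v)/v^2$ is decreasing, which follows from the same property of $\tanh(v)/v$.

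Suppose first that $(1-2s)^2\le r$. With $\theta=1$,

$$\log G=\phi(1-2s)\le\phi(\sqrt r)\le\phi(r)/r.$$

For $s=1/3$, this inequality also shows that $E_0(\alpha)\le E_{\rm B}$ when $\alpha\le8$.

Suppose next that $(1-2s)^2>r$. Since $m=(1-2s)/r+s$, we have $m(1-2s)>1$. Hence $r_2\triangleq s/(m-1)$ satisfies $0\le r_2\le r_1$. Also $r\le r_1$. Choose $\theta=\tanh(r_2\beta)/\tanh(r_1\beta)$. The bracket in $G$ then equals $e^{r_2\beta y}\cosh(r_1\beta)/\cosh(r_2\beta)$. As $mr_2-s=r_2$,

$$\log G=m\phi(r_1)-(m-1)\phi(r_2)\le\frac{\phi(r_1)}{r_1^2}\Big[\frac{(1-s)^2}m-\frac{s^2}{m-1}\Big]\le\frac{\phi(r)}{r^2}\cdot\frac{1-2s}m\le\frac{\phi(r)}r.$$

This proves (a). ∎

*Proof of (b).* Assume first that $W$ is positive. Let $P$ attain $E_0\triangleq E_0(\alpha)$. By the triangle inequality, some letter $a$ has $\|\sqrt{PW}-\sqrt{W_a}\|_2\ge H/2$. For any $V$, put $D_1=D(V\|W|P)$ and $D_2=D(PV\|W_a)$. Data processing and Gibbs' inequality give

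$$D_1+D_2\ge-2\log\sum_y\sqrt{PW(y)W_a(y)}\ge H^2/4>4E_0.$$

If $D_1\ge2E_0$, the expression in (6) is at least $(1-s)D_1\ge E_0$. Otherwise $D_2\ge2E_0$. By (D.1) with $s=0$, we also have $D_1+\alpha I(P,V)\ge E_0$. The expression is then at least $(1-2s)E_0+sD_2\ge E_0$. Thus $K_\alpha\ge E_0$.

For a pair of letters attaining $H$, the function of $s$ in (2) is concave, vanishes at 0 and 1, and is at least $H^2/2$ at $s=1/2$. Hence $E_{\rm B}\ge H^2/3>E_0$.

If $W$ has zeros, both terminals use common randomness to replace each output, with a small probability, by a uniformly drawn letter. The resulting channel is positive. Since $E_0(\alpha)$ and $H$ are continuous in $W$, the claim follows. ∎
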